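\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Littlewood-type estimates for automorphic $L$-functions and their reciprocals on the $1$-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we study $L(1+it,\pi\otimes\chi)$ for a fixed cuspidal representation $\pi$ of $\GL(n)$ over $\mathbb Q$, as $\chi$ and $t$ range over all twists of conductor at most $Q$. The Riemann hypothesis for these $L$-functions would imply that these values and their reciprocals are $O(\log\log Q)$. Using only the recent zero-free half-plane for Dirichlet $L$-functions, we prove this outside $O((\log\log Q)^2)$ unit intervals in the whole family, where earlier methods leave a power of $Q$. This determines the order of the maximum of $|L(1+it,\pi)|$ on almost all dyadic intervals. For self-dual $\pi$ and all large $t$, we also lower the classical bound $\log t$ for $|L(1+it,\pi)|^{\pm1}$ to $(\log t)^{1/\sqrt2+o(1)}$. The Ramanujan conjecture is not assumed.
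\end{abstract}

\section{Introduction}\label{intro}

Bounds for an $L$-function and its reciprocal on the edge of the critical strip are needed throughout number theory, for instance for class numbers, for M\"obius sums and for Eisenstein series. Littlewood \cite{Littlewood} found their true order of magnitude in degree one, assuming the Riemann hypothesis, and his argument works in every degree. Fix a unitary cuspidal automorphic representation $\pi$ of $\GL_n(\mathbb A_{\mathbb Q})$, let $\chi$ be a primitive character modulo $q$, and put $Q=q(|t|+3)$. If $L(s,\pi\otimes\chi)$ satisfies the Riemann hypothesis, then for any $A>2$,
\begin{equation}\label{littlewood}
L(1+it,\pi\otimes\chi)\sim\prod_{p\le(\log Q)^A}L_p(1+it,\pi\otimes\chi),
\qquad |L(1+it,\pi\otimes\chi)|^{\pm1}\ll\log\log Q.
\end{equation}
For $n=1$, the zero-free half-plane of \cite{OpenAI} gives \eqref{littlewood} with $A>8$, away from the pole of $\zeta(s)$. For a general $\pi$ with $n\ge2$ no such half-plane is known (see \cite{Sono}), and \eqref{littlewood} is open.

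Our purpose is to prove \eqref{littlewood} for every $n$, apart from an exceptional set whose size is a power of $\log\log Q$. For self-dual $\pi$ we also obtain new bounds that hold for all large $t$.

Earlier results for $n\ge2$ are of two kinds. The first kind concerns individual values. Rankin--Selberg theory and the standard zero-free region \cite[Chapter 5]{IK} give $|L(1+it,\pi\otimes\chi)|^{\pm1}\ll\log Q$, barring an exceptional zero; for lower bounds that allow such a zero, see \cite{ThornerSiegel}. The exponent of $\log Q$ can be reduced when one knows that the Hecke eigenvalues have mean absolute value less than $1$, as in \cite{EMS}. For a holomorphic newform without complex multiplication, the Sato--Tate law leads in this way to the exponent $8/(3\pi)=0.8488\ldots$. We know of no earlier bound $o(\log t)$ that covers all self-dual $\pi$. In the opposite direction, Aistleitner and Pa\'nkowski \cite{AP} show that values as large as a power of $\log\log t$ do occur.

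The second kind rests on zero density estimates, such as those of \cite{KM,TZ}; see \cite{GS,Lamzouri} for this approach. An Euler product of length $(\log Q)^A$ is obtained from a zero-free rectangle of width about $1/A$, and the density estimates allow $Q^{c/A}$ twists to lack such a rectangle. Thus the size of the exceptional set for Littlewood's bound, the exponent of $\log t$ for self-dual $\pi$, and the exponent for newforms have been
\[
Q^{\varepsilon},\qquad 1,\qquad 0.8488\ldots,
\]
respectively. We replace them by
\[
O((\log\log Q)^2),\qquad 0.7071\ldots,\qquad 0.6962\ldots.
\]

Our argument does not count zeros. The value on the $1$-line is governed by the primes up to $Q$, whose reciprocals sum to only $\log\log Q$. The half-plane in degree one makes the functions $\chi(p)p^{-it}$ nearly orthogonal as soon as $p>(\log Q)^A$, so the Hecke eigenvalues can correlate with very few of them. The use of information in degree one to limit large values goes back to Hal\'asz and Tur\'an \cite{HT}. The closest result to ours is the inequality of Balog, Granville and Soundararajan \cite[\S3]{BGS}, which limits the correlation of a bounded multiplicative function on the primes $p\le x$ with $k$ characters of conductor below $\log x$. Here the coefficients are unbounded, and the conductors are exponentially larger than the least primes used. In the self-dual case we use a device of Leong \cite{Leong}, who improved the bounds for $1/\zeta(s)$ by inserting a strong estimate at the second harmonic $1+2it$ into a positivity inequality.

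\section{Main results}\label{main}

We begin by fixing notation and recording the results that we quote. The statements that follow are deduced from the theorems of \S\ref{almost all} and \S\ref{self-dual}.

\subsection{Properties of the $L$-functions}\label{properties}

Write $s=\sigma+it$. Let $n\ge2$, and let $\pi$ be as above, with conductor $N$. For $p\nmid N$, let $\alpha_1(p),\dots,\alpha_n(p)$ be its Satake parameters, and put $a(p^\nu)=\sum_i\alpha_i(p)^\nu$. Put $a(m)=0$ for all other $m$. We use the following facts.

\begin{itemize}
\item[(P1)] For primitive $\chi$ modulo $q$, the function $L(s,\pi\otimes\chi)$ is entire and has the usual functional equation, with analytic conductor $O(q^n)$ \cite{GJ,BH}. It has no zeros in $\sigma\ge1$ \cite{JS}. Its local roots at every prime $p$ are at most $p^{1/2}$ in modulus, and its gamma factors have no poles in $\sigma>1/2$ \cite{MS}. For $p\nmid N$ the local roots are $\alpha_i(p)\chi(p)$.
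\item[(P2)] The product $\prod_{p\nmid N}\prod_{i,j}(1-\alpha_i(p)\overline{\alpha_j(p)}p^{-s})^{-1}$ converges absolutely for $\sigma>1$ and has a simple pole at $s=1$ \cite{JS}.
\item[(Z)] There is a constant $\Theta\in[1/2,1)$ such that no Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\sigma>\Theta$.
\end{itemize}

Statement (Z) is the main theorem of the preprint \cite{OpenAI}, with $\Theta=7/8$. Alp\"oge has since announced $\Theta=1/2$; see \cite{Liu} and \cite[\S1]{Sono}. We use only the statement (Z), and any value of $\Theta$ suffices.

Let $\F(Q)$ be the set of pairs $(\chi,t)$, where $\chi$ is primitive of conductor $q\ge1$ and $q(|t|+3)\le Q$. Two pairs $(\chi,t)$ and $(\chi',t')$ are \textit{separated} if $\chi\ne\chi'$ or $|t-t'|\ge1$. The set $\F(Q)$ contains about $Q^2$ mutually separated pairs. Define
\[
L(s,\pi\otimes\chi;y)=\prod_{p\le y}L_p(s,\pi\otimes\chi),
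\qquad
M(Q)=\exp\Bigg(\sum_{p\le\log Q}\frac{|a(p)|}{p}\Bigg).
\]
We always have $M(Q)\ll\log\log Q$ (Lemma \ref{short}). An estimate for $|L|^{\pm1}$ is asserted for both signs. Throughout, $Q$ is large, and implied constants may depend on $\pi$, $\Theta$ and the fixed parameters $A$ and $\theta$.

\subsection{Bounds for almost all twists}

\begin{corollary}\label{cor1}
Fix $A>1/(1-\Theta)$, put $y=(\log Q)^A$, and let $1/\log\log Q\le\delta\le1$. There is a set $\E$ of $O(\delta^{-2}(\log\log Q)^2)$ pairs such that every $(\chi,t)\in\F(Q)$ separated from all members of $\E$ satisfies
\[
L(1+it,\pi\otimes\chi)=e^{O(\delta)}L(1+it,\pi\otimes\chi;y),
\qquad
|L(1+it,\pi\otimes\chi)|^{\pm1}\ll M(Q).
\]
Moreover, for each integer $k\ge1$ there is a set of at most $k$ pairs outside which, in the same sense,
\[
|L(1+it,\pi\otimes\chi)|^{\pm1}\ll(\log Q)^{1/\sqrt k}M(Q).
\]
\end{corollary}

With $\Theta=7/8$ any $A>8$ is allowed. With $\Theta=1/2$ any $A>2$ is allowed, exactly as in \eqref{littlewood}.

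\begin{corollary}\label{cor2}
For all but $O((\log J)^2)$ positive integers $j\le J$, we have
\[
\max_{2^j\le t\le2^{j+1}}|L(1+it,\pi)|^{\pm1}\asymp M(2^j).
\]
For all but $O((\log\log X)^2)$ moduli $q\le X$, every primitive character $\chi$ modulo $q$ satisfies $|L(1,\pi\otimes\chi)|^{\pm1}\ll M(q)$.
\end{corollary}

For the newforms of Corollary \ref{cor4} below, $M(T)\asymp(\log\log T)^{8/(3\pi)}$ by \eqref{ST}.

\subsection{Bounds for self-dual representations}

\begin{corollary}\label{cor3}
Let $\pi$ be self-dual, and put $Q=q(|t|+3)$. If $\chi$ is not real, or if $|t|\ge1/2$, then
\[
|L(1+it,\pi\otimes\chi)|^{\pm1}\ll M(Q)\left(\frac{\log Q}{\log\log Q}\right)^{1/\sqrt2}.
\]
Without using \textup{(Z)}, we have $|L(1+it,\pi)|^{\pm1}\ll(\log t)^{0.903}$ for $t\ge3$.
\end{corollary}

\begin{corollary}\label{cor4}
Let $f$ be a holomorphic newform of even weight, with trivial character and without complex multiplication. For $t\ge3$,
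\[
|L(1+it,f)|^{\pm1}\ll(\log t)^{\kappa}(\log\log t)^{8/(3\pi)-\kappa},
\]
where $\kappa=J_0(1/2)-J_1(1/2)=0.6962\ldots$, and $J_0$, $J_1$ are the Bessel functions.
\end{corollary}

\section{Some preliminaries}\label{prelim}

We first recall Bombieri's form of Bessel's inequality.

\begin{lemma}[{\cite[Chapter 1]{Montgomery}}]\label{bombieri}
For vectors $\xi,\eta_1,\dots,\eta_k$ in an inner product space,
\[
\sum_{j\le k}|\langle\xi,\eta_j\rangle|^2\le\|\xi\|^2\max_{i\le k}\sum_{j\le k}|\langle\eta_i,\eta_j\rangle|.
\]
\end{lemma}

Next come some estimates of Mertens type. For $m\ge2$ and $x\ge y\ge2$, write
\[
w(m)=\frac{\Lambda(m)}{\log m},\qquad \sigma_x=1+\frac1{\log x},\qquad \ell(x,y)=\log\frac{\log x}{\log y}.
\]

\begin{lemma}\label{mertens}
Let $c(m)$ be either $w(m)$ or $w(m)|a(m)|^2$. For $x\ge y\ge2$,
\begin{align}
\sum_m c(m)\left|\frac{\mathbf 1_{m\le x}}{m}-\frac1{m^{\sigma_x}}\right|&\ll1,
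&\sum_m\frac{c(m)\log m}{m^{\sigma_x}}&\ll\log x,\label{m1}\\
\sum_{m\le x}\frac{c(m)}m&=\log\log x+O(1),
&\sum_{m>y}\frac{c(m)}{m^{\sigma_x}}&=\ell(x,y)+O(1).\label{m2}
\end{align}
The same upper bounds hold for $c(m)=w(m)|a(m)|$, as does the bound $\sum_{y<m\le x}c(m)/m\le\ell(x,y)+O(1)$.
\end{lemma}

\begin{proof}
The series $D(\sigma)=\sum c(m)m^{-\sigma}$ is the logarithm of $\zeta(\sigma)$ or of the product in (P2). Hence $D(\sigma)=-\log(\sigma-1)+O(1)$ for $1<\sigma\le3$. For $u>0$, both $|\mathbf 1_{u\le1}-e^{-u}|$ and $ue^{-u}$ are at most $4(e^{-u/2}-e^{-u})$. Take $u=\log m/\log x$, multiply by $c(m)/m$, and sum over $m$. Since $D(\sigma_{x^2})-D(\sigma_x)\ll1$, we obtain \eqref{m1}.

The first estimate in \eqref{m1} shows that $\sum_{m\le x}c(m)/m=D(\sigma_x)+O(1)$, and that $\sum_{m>y}c(m)m^{-\sigma_x}=\sum_{y<m\le x}c(m)/m+O(1)$. This proves \eqref{m2}. The last assertion follows from $2|a(m)|\le1+|a(m)|^2$.
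\end{proof}

\begin{lemma}\label{short}
For $\sigma\ge1$, $y\ge2$ and every primitive $\chi$,
\[
\log L(s,\pi\otimes\chi;y)=\sum_{p\le y}\frac{a(p)\chi(p)}{p^s}+O(1),
\qquad
\frac{L'}{L}(s,\pi\otimes\chi;y)\ll\log y.
\]
Also $\sum_{p\le y}|a(p)|/p\le\log\log y+O(1)$, and this sum equals $\log M(Q)+O(1)$ whenever $\log y\asymp\log\log Q$.
\end{lemma}

\begin{proof}
By (P1), the primes dividing $N$ contribute $O(1)$ to the logarithm and to its derivative. The same is true of the powers $m=p^\nu$ with $\nu\ge2$, by (P2) and the inequality $|a(m)|/m\le|a(m)|^2m^{-5/4}+m^{-3/4}$. The remaining sums over primes are bounded by Lemma \ref{mertens}.
\end{proof}

The quantity that we have to estimate is the tail of the Euler product. For $y\ge N$ and $\sigma>1$, put
\begin{equation}\label{Delta}
\Delta(s,\chi;y)=\log\frac{L(s,\pi\otimes\chi)}{L(s,\pi\otimes\chi;y)}
=\sum_{p>y}\sum_{\nu\ge1}\frac{a(p^\nu)\chi(p^\nu)}{\nu p^{\nu s}}.
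\end{equation}
By (P1), this extends analytically to the line $\sigma=1$.

The next lemma is the only place where (Z) enters. Fix $\theta\in(\Theta,1)$, and a smooth function $h:(0,\infty)\to[0,1]$ that vanishes on $(0,1/2]$ and equals $1$ on $[1,\infty)$.

\begin{lemma}\label{orth}
Let $\psi$ be a Dirichlet character modulo $r$, not necessarily primitive, and let $\tau$ be real. Put $\mathbf 1_\psi=1$ if $\psi$ is principal, and $\mathbf 1_\psi=0$ otherwise. In the principal case suppose that $|\tau|\ge1$. For $x\ge y\ge4$, we have
\[
G(\psi,\tau):=\sum_m\frac{w(m)h(m/y)\psi(m)}{m^{\sigma_x+i\tau}}
\ll\frac{\mathbf 1_\psi}{1+\tau^2}+y^{\theta-1}\log(r(|\tau|+3)).
\]
\end{lemma}

\begin{proof}
By (Z), every zero of $L(z,\psi)$ is at distance at least $\theta-\Theta$ from the half-plane $\Re z\ge\theta$. The partial fraction formula \cite[Proposition 5.7]{IK} therefore gives, in that half-plane,
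\[
-\frac{L'}{L}(z,\psi)=\frac{\mathbf 1_\psi}{z-1}+O\big(\log(r(|\operatorname{Im}z|+3))\big).
\]
If $\psi$ is imprimitive, the missing Euler factors contribute $O(\sum_{p\mid r}\log p)$, which is admissible.

The function $H(z)=\int_0^\infty h'(u)u^{-z}\,du$ is entire and decays rapidly in vertical strips. Let $v=u+i\tau$ with $1<u\le2$, and let $0<b<u-1$. By Mellin inversion,
\[
\sum_m\frac{\Lambda(m)h(m/y)\psi(m)}{m^v}
=\frac1{2\pi i}\int_{(b)}-\frac{L'}{L}(v-z,\psi)H(z)y^{-z}\frac{dz}{z}.
\]
Move the contour to $\Re z=u-\theta$. If $\psi$ is principal, we cross a pole at $z=v-1$, whose residue is $O(\tau^{-2})$. The new integral is $O(y^{\theta-1}\log(r(|\tau|+3)))$. Now integrate over $\sigma_x\le u\le2$. The left side becomes $G(\psi,\tau)+O(1/y)$, and the lemma follows.
\end{proof}

Finally, we need to move from $\sigma_x$ to the $1$-line. Let $d(\chi,t)$ be the distance from $1+it$ to the nearest zero of $L(s,\pi\otimes\chi)$.

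\begin{lemma}\label{zeros}
Let $(\chi,t)\in\F(Q)$ and $x\ge Q$.
\begin{itemize}
\item[\textup{(i)}] If $d(\chi,t)\ge c/\log Q$ for some $c>0$, then for $N\le y\le Q$,
\[
\Delta(1+it,\chi;y)=\Delta(\sigma_x+it,\chi;y)+O_c\left(\frac{\log Q}{\log x}\right).
\]
\item[\textup{(ii)}] If $d(\chi,t)\le1/\log x$, then $\Re\Delta(\sigma_x+it,\chi;Q)\le-\ell(x,Q)+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $F(z)=L(z+it,\pi\otimes\chi)$. By (P1) and \cite[Proposition 5.7]{IK},
\begin{equation}\label{partial}
\frac{F'}{F}(\sigma)=\sum_\rho\frac1{\sigma-\rho}+O(\log Q),\qquad 1\le\sigma\le\sigma_Q,
\end{equation}
where $\rho$ runs over the zeros of $F$ with $|\rho-1|<1/2$. Every term of the sum has positive real part. At $\sigma=\sigma_Q$ the left side is $O(\log Q)$, by \eqref{m1} and (P1). Hence
\[
\sum_\rho\frac1{|\sigma_Q-\rho|^2}\le(\log Q)\sum_\rho\Re\frac1{\sigma_Q-\rho}\ll(\log Q)^2.
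\]

In case (i) we have $|\sigma-\rho|\ge|1-\rho|\ge c/\log Q$, and so $|\sigma_Q-\rho|\le(1+1/c)|\sigma-\rho|$. Subtracting \eqref{partial} at $\sigma_Q$ from \eqref{partial} at $\sigma$ gives
\[
\frac{F'}{F}(\sigma)\ll\log Q+\frac1{\log Q}\sum_\rho\frac1{|\sigma-\rho|\,|\sigma_Q-\rho|}\ll_c\log Q.
\]
With Lemma \ref{short}, this shows that $\Delta'(\sigma+it,\chi;y)\ll_c\log Q$. Integrating over $1\le\sigma\le\sigma_x$ proves (i).

In case (ii), take real parts in \eqref{partial} and keep only the zero $\rho_0$ nearest to $1$. Integration over $\sigma_x\le\sigma\le\sigma_Q$ gives
\[
\log\left|\frac{F(\sigma_Q)}{F(\sigma_x)}\right|
\ge\log\frac{|\sigma_Q-\rho_0|}{|\sigma_x-\rho_0|}-O(1)\ge\ell(x,Q)-O(1),
\]
because $|\sigma_Q-\rho_0|\ge1/\log Q$ and $|\sigma_x-\rho_0|\le2/\log x$. By Lemma \ref{short}, the function $\log L(\sigma+it,\pi\otimes\chi;Q)$ varies by $O(1)$ on this interval. By Lemma \ref{mertens}, $\Delta(\sigma_Q+it,\chi;Q)\ll1$. This proves (ii).
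\end{proof}

\section{Estimates for almost all twists}\label{almost all}

\subsection{To the right of the $1$-line}

\begin{theorem}\label{thm1}
Let $(\chi_1,t_1),\dots,(\chi_k,t_k)\in\F(Q)$ be mutually separated. Let $x\ge y\ge\max(N,4)$, and put $\ell=\ell(x,y)$. Then
\[
\sum_{j\le k}|\Delta(\sigma_x+it_j,\chi_j;y)|^2
\le\big(\ell+O(1)\big)\Big(\ell+O\big(1+ky^{\theta-1}\log Q\big)\Big).
\]
The implied constants do not depend on $k$, $x$, $y$ or $Q$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{bombieri} with the inner product
\[
\langle\xi,\eta\rangle=\sum_m\frac{w(m)h(m/y)}{m^{\sigma_x}}\,\xi(m)\overline{\eta(m)}.
\]
Let $\xi(m)=a(m)$ if $m$ is a power of a prime $p>y$, and $\xi(m)=0$ otherwise. Let $\eta_j(m)=\overline{\chi_j(m)}m^{it_j}$. By \eqref{Delta}, we have $\langle\xi,\eta_j\rangle=\Delta(\sigma_x+it_j,\chi_j;y)$. By \eqref{m2}, both $\|\xi\|^2$ and $\|\eta_j\|^2$ are at most $\ell+O(1)$.

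For $i\ne j$ we have $\langle\eta_i,\eta_j\rangle=G(\overline{\chi_i}\chi_j,t_j-t_i)$. The character $\overline{\chi_i}\chi_j$ has modulus at most $Q^2$. It is principal only if $\chi_i=\chi_j$, and the points $t_j$ belonging to one character are at least $1$ apart. Lemma \ref{orth} therefore gives
\[
\sum_{j\ne i}|\langle\eta_i,\eta_j\rangle|\ll\sum_{\nu\ge1}\frac1{\nu^2}+ky^{\theta-1}\log Q,
\]
which completes the proof.
\end{proof}

\subsection{On the $1$-line}

Theorem \ref{thm1} also controls the zeros that could obstruct the passage to $\sigma=1$. The next lemma is a version of the Landau--Page theorem.

\begin{lemma}\label{page}
There is a constant $c_0>0$, depending only on $\pi$ and $\theta$, such that no two separated pairs in $\F(Q)$ both satisfy $d(\chi,t)<c_0/\log Q$.
\end{lemma}

\begin{proof}
Suppose that two such pairs exist for some $c_0<1$. Take $y=Q$ and $x=Q^{1/c_0}$, so that $\ell=\log(1/c_0)$. Lemma \ref{zeros}(ii) and Theorem \ref{thm1} with $k=2$ give
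\[
\sqrt2\,(\ell-C)\le\ell+C,
\]
where $C$ does not depend on $c_0$. This is false once $\ell>6C$.
\end{proof}

Fix such a $c_0$, and call a pair $(\chi,t)\in\F(Q)$ \textit{regular} if $d(\chi,t)\ge c_0/\log Q$.

\begin{theorem}\label{thm2}
Fix $A>1/(1-\Theta)$, put $y=(\log Q)^A$, and let $\log Q\le\log x\le(\log Q)^2$. If $(\chi_1,t_1),\dots,(\chi_k,t_k)\in\F(Q)$ are regular and mutually separated, then
\[
\Bigg(\frac1k\sum_{j\le k}|\Delta(1+it_j,\chi_j;y)|^2\Bigg)^{1/2}
\le\frac{\ell(x,y)+O(1)}{\sqrt k}+O\left(\frac{\log Q}{\log x}+\frac1{\log\log Q}\right).
\]
\end{theorem}

\begin{proof}
Choose $\theta\in(\Theta,1)$ with $A(1-\theta)>1$. Then $y^{\theta-1}\log Q$ is a negative power of $\log Q$, while $\ell(x,y)\ll\log\log Q$. By Theorem \ref{thm1},
\[
\frac1k\sum_{j\le k}|\Delta(\sigma_x+it_j,\chi_j;y)|^2
\le\frac{(\ell(x,y)+O(1))^2}{k}+O\left(\frac1{(\log\log Q)^2}\right).
\]
Take square roots, and apply Lemma \ref{zeros}(i) and Minkowski's inequality.
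\end{proof}

\subsection{Counting the exceptions}

\begin{proof}[Proof of Corollary \ref{cor1}]
In Theorem \ref{thm2} take $\log x=\log Q\log y$, so that $\ell(x,y)=\log\log Q$. The right side is then at most
\[
B_k=\frac{\log\log Q+C}{\sqrt k}+\frac{C}{\log\log Q},
\]
with $C$ independent of $k$. Among the regular pairs with $|\Delta(1+it,\chi;y)|>B_k$, choose a maximal mutually separated set. It has at most $k-1$ members. If $\F(Q)$ contains a pair that is not regular, add one such pair, and call the resulting set $\E$.

Let $(\chi,t)\in\F(Q)$ be separated from all members of $\E$. It is regular by Lemma \ref{page}, so $|\Delta(1+it,\chi;y)|\le B_k$ by maximality. Also $|L(1+it,\pi\otimes\chi;y)|^{\pm1}\ll M(Q)$ by Lemma \ref{short}. This proves the last assertion. The first follows on taking $k=\lceil\delta^{-2}(\log\log Q)^2\rceil$, for which $B_k\ll\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
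For the second assertion, apply Corollary \ref{cor1} with $Q=3X$, $t=0$ and $\delta=1$. We discard $O((\log\log X)^2)$ moduli. The remaining moduli with $\exp(\sqrt{\log X})<q\le X$ satisfy the stated bound, since $M(Q)\asymp M(q)$ by Lemma \ref{short}. Now replace $X$ by $\exp(\sqrt{\log X})$, and repeat until $X$ is bounded. Each step halves $\log\log X$, so the numbers of discarded moduli are bounded by a geometric series with sum $O((\log\log X)^2)$.

For the first assertion, the same iteration allows us to assume that $\sqrt J<j\le J$, with $J$ large. Apply Corollary \ref{cor1} with $Q=2^{J+2}$ and $\delta=1$. Discard the $O((\log J)^2)$ dyadic intervals that come within distance $1$ of a member of $\E$. Let $[T,2T]$ be one of the remaining intervals, and put $z=\sqrt{\log T}$. Since $\log z\asymp\log y$, Lemma \ref{short} gives
\begin{equation}\label{dyadic}
\log|L(1+it,\pi)|=\Re\sum_{p\le z}\frac{a(p)}{p^{1+it}}+O(1),\qquad T\le t\le2T,
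\end{equation}
and $S:=\sum_{p\le z}|a(p)|/p=\log M(T)+O(1)$. The upper bound follows.

For the lower bound we use the Fej\'er kernel, as in the proof of Kronecker's theorem by Bohr and Jessen \cite{BJ}. Fix a sign, write $\pm a(p)=|a(p)|e^{i\vartheta_p}$, and put $K=\lceil\log z\rceil$. Let
\[
W(t)=\prod_{p\le z}\ \sum_{|\nu|<K}\left(1-\frac{|\nu|}{K}\right)e^{i\nu(t\log p-\vartheta_p)}\ge0.
\]
By unique factorisation, $W(t)$ has constant term $1$, and $W(t)\cos(t\log p-\vartheta_p)$ has constant term $1-1/K$ for each $p\le z$. All their other frequencies have the form $\log(m/m')$ with distinct integers $m,m'\le4^{Kz}$, and so are at least $4^{-Kz}$ in size. The absolute values of their coefficients sum to at most $K^z$. Their means over $[T,2T]$ thus differ from the constant terms by $O(4^{Kz}K^z/T)=O(T^{-1/2})$.

Averaging with the weight $W$, we find $t\in[T,2T]$ such that
\[
\pm\Re\sum_{p\le z}\frac{a(p)}{p^{1+it}}
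=\sum_{p\le z}\frac{|a(p)|}{p}\cos(t\log p-\vartheta_p)
\ge S\left(1-\frac1K-O(T^{-1/2})\right).
\]
Since $S\ll K$, the right side is $S-O(1)$. Together with \eqref{dyadic}, this completes the proof.
\end{proof}

\section{Estimates for self-dual representations}\label{self-dual}

Now let $\pi$ be self-dual, so that $a(m)$ is real and
\begin{equation}\label{symmetry}
L(\bar s,\pi\otimes\bar\chi)=\overline{L(s,\pi\otimes\chi)}.
\end{equation}
An extreme value at $(\chi,t)$ then forces another at $(\bar\chi,-t)$, and we may always take $k=2$. For $\chi=1$ this amounts to summing over primes the inequality
\[
0\le\big(a(p)\pm\sqrt2\cos\varphi\big)^2=a(p)^2+1\pm2\sqrt2\,a(p)\cos\varphi+\cos2\varphi,
\qquad \varphi=t\log p.
\]
It plays the part of $3+4\cos\varphi+\cos2\varphi\ge0$. As in \cite{Leong}, the gain comes from the last term, which involves only $\zeta(s+2it)$ and is much better understood than the others.

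\begin{proof}[Proof of Corollary \ref{cor3}]
By (P1) and compactness, we may assume that $Q$ is large. The pairs $(\chi,t)$ and $(\bar\chi,-t)$ are separated by hypothesis. By \eqref{symmetry} they have the same values of $d$ and of $|\Delta|$, so both are regular by Lemma \ref{page}. Theorem \ref{thm2} with $k=2$ and $x=Q$ gives
\begin{equation}\label{two}
|\Delta(1+it,\chi;y)|\le\frac{\ell(Q,y)}{\sqrt2}+O(1),
\end{equation}
and the first assertion follows from Lemma \ref{short}.

For the second assertion, take $\chi=1$. For these two pairs, the proof of Theorem \ref{thm1} uses (Z) only to bound $G(1,\pm2t)$. By Lemma \ref{mertens},
\[
G(1,2t)=\log\zeta(\sigma_x+2it)-\log\zeta(\sigma_y+2it)+O(1).
\]
Define $y_0$ by $\log y_0=(\log t)^{2/3}(\log\log t)^{1/3}$. The Vinogradov--Korobov estimate \cite[Theorem 8.29]{IK} gives $(\zeta'/\zeta)(\sigma+2it)\ll\log y_0$ for $\sigma\ge1$. Hence $G(1,\pm2t)\ll1$, and
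\[
2|\Delta(\sigma_x+it,1;y)|^2\le(\ell(x,y)+O(1))^2\qquad\text{for } x\ge y\ge y_0.
\]
The case $y=Q$ shows that $d(1,t)\gg1/\log Q$, exactly as in Lemma \ref{page}. The case $x=Q$, $y=y_0$ and Lemma \ref{zeros}(i) then give \eqref{two} with $y=y_0$. By Lemma \ref{short},
\[
|L(1+it,\pi)|^{\pm1}\ll\log y_0\left(\frac{\log t}{\log y_0}\right)^{1/\sqrt2}=(\log t)^{(4+\sqrt2)/6+o(1)},
\]
and $(4+\sqrt2)/6<0.903$.
\end{proof}

\subsection{An improvement from the Sato--Tate law}

For a newform we know the whole distribution of $a(p)$, and (Z) gives the whole distribution of $\cos(t\log p)$. The correlation of the two is largest when they are arranged in the same order. We make this precise with Young's inequality.

Let $f$ be as in Corollary \ref{cor4}, so that $a(p)\in[-2,2]$ by Deligne's theorem. Let $\mu$ be the Sato--Tate measure, the image of $(2/\pi)\sin^2\omega\,d\omega$ on $[0,\pi]$ under $\omega\mapsto2\cos\omega$. Using \cite{NT}, Thorner \cite{ThornerST} proved that the proportion of primes $p\le x$ with $a(p)$ in an interval $I$ is $\mu(I)+O(\log\log x/\sqrt{\log x})$, uniformly in $I$. By partial summation, every Lipschitz function $U$ on $[-2,2]$ satisfies
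\begin{equation}\label{ST}
\sum_{p\le x}\frac{U(a(p))}{p}=\left(\int U\,d\mu\right)\log\log x+O_U(1).
\end{equation}
For $U(a)=|a|$ the integral is $8/(3\pi)$.

\begin{theorem}\label{thm3}
Fix $A>1/(1-\Theta)$. Let $t$ be large, and put $Q=t+3$ and $y=(\log Q)^A$. Then
\[
\sum_{y<p\le Q}\frac{|a(p)\cos(t\log p)|}{p}\le\kappa\,\ell(Q,y)+O(1).
\]
\end{theorem}

\begin{proof}
The substitution $\varphi=\omega-\frac12\sin2\omega$ is an increasing bijection of $[0,\pi]$, with $d\varphi/\pi=(2/\pi)\sin^2\omega\,d\omega$. Define $g:[-1,1]\to[-2,2]$ by $g(\cos\varphi)=2\cos\omega$. This is an odd increasing homeomorphism. Put
\[
U(a)=\int_0^ag^{-1}(u)\,du,\qquad V(b)=\int_0^bg(u)\,du.
\]
Both functions are even and Lipschitz. Young's inequality states that $|ab|\le U(a)+V(b)$, with equality when $a=g(b)$.

Write $V(\cos\varphi)=\sum_\nu v_\nu e^{-i\nu\varphi}$. Since this function is Lipschitz, $\sum\nu^2|v_\nu|^2$ converges, and therefore so does $\sum|v_\nu|\log(2+|\nu|)$. Choose $\theta$ with $A(1-\theta)>1$. For $\nu\ne0$, Lemmas \ref{mertens} and \ref{orth} with $x=Q$ give
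\[
\sum_{y<p\le Q}\frac1{p^{1+i\nu t}}=G(1,\nu t)+O(1)\ll\log(2+|\nu|).
\]
Hence $\sum_{y<p\le Q}V(\cos(t\log p))/p=v_0\,\ell(Q,y)+O(1)$. Together with \eqref{ST}, this proves the theorem with the constant $\int U\,d\mu+v_0$.

It remains to evaluate this constant. By the case of equality in Young's inequality, and then integration by parts,
\begin{align*}
\int U\,d\mu+v_0
&=\frac1\pi\int_0^\pi2\cos\omega\cos\varphi\,d\varphi
=\frac2\pi\int_0^\pi\sin\omega\sin\varphi\,d\omega\\
&=\frac1\pi\int_0^\pi\Big(\cos\big(\tfrac12\sin2\omega\big)-\cos\big(2\omega-\tfrac12\sin2\omega\big)\Big)\,d\omega.
\end{align*}
By Bessel's integral, the last expression is $J_0(1/2)-J_1(1/2)=\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
We may assume that $t$ is large. As in the proof of Corollary \ref{cor3}, the pair $(1,t)$ is regular. Lemma \ref{zeros}(i) with $x=y=Q$ and Lemma \ref{mertens} give $\Delta(1+it,1;Q)\ll1$. Thus, by Lemma \ref{short},
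\[
\log|L(1+it,f)|=\sum_{p\le Q}\frac{a(p)\cos(t\log p)}{p}+O(1).
\]
By \eqref{ST}, the primes $p\le y$ contribute at most $(8/(3\pi))\log\log y+O(1)$ in absolute value. Theorem \ref{thm3} bounds the rest, and the corollary follows on exponentiating.
\end{proof}

\section{Concluding remarks}

We have not proved \eqref{littlewood} for every twist. The exceptional set in Corollary \ref{cor1} is presumably empty, but the mean square of the Hecke eigenvalues cannot show this. If $a(p)$ were equal to $k^{-1/2}\sum_{j\le k}\overline{\chi_j(p)}p^{it_j}$ for $y<p\le Q$, its mean square would be about $1$, and each of the $k$ tails would be about $(\log\log Q)/\sqrt k$. So both the count $(\log\log Q)^2$ and the exponent $1/\sqrt2$ are the limits of this argument. Similarly, $\kappa$ is the best exponent obtainable from the separate distributions of $a(p)$ and $p^{it}$.

For a representation that is not self-dual, we cannot rule out $a(p)\approx\pm p^{it}$ over a long range of primes. The last assertion of Corollary \ref{cor1} shows that only boundedly many separated twists in $\F(Q)$ can behave in this way, but we have no improvement on $\log t$ that is valid for every $t$.

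Finally, the method is confined to the neighbourhood of the $1$-line. For fixed $\sigma<1$, the sum of $p^{-\sigma}$ over $p\le Q$ is a power of $Q$, and the advantage over zero density estimates disappears. In particular, we obtain no wider zero-free region for $L(s,\pi)$.

\end{document}
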